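\documentclass[11pt]{article}\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}\begin{document}

\newcommand\trm[1]{{\bf\em #1}}\newcommand\prf{\paragraph{Proof.}}
\newtheorem{thr}{Theorem}\newtheorem{lem}{Main Lemma}
\newtheorem{prp}{Proposition}\newtheorem{cor}{Corollary}
\newcommand\qed{\hfill$\blacksquare$}
\newcommand\K{{\mathbf K}}\newcommand\M{{\mathbf M}}\newcommand\T{{\mathbf T}}

\title{\vspace*{-3pc}Occam Bound on Prediction Errors for Selected Bits.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let a computable rule $f$ fix some bits of a sequence and leave the others
arbitrary. Solomonoff's predictor errs on the fixed bits with probabilities
$e_1,e_2,\ldots$. We prove $\sum_ne_n^2\le\K(f)+O(1)$, where $\K$ is prefix
complexity. The known bound was exponential in $\K(f)$, and a polynomial one was
an open problem. A computable monotone loss $\varphi(e_n)$ has a finite sum for
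all rules exactly when $\sum_i\varphi(1/i)$ converges. The bounds also cover
online classification, with no limits on running time or label length.
Convergence fails if rules may abstain by not halting, and, for some universal
priors, if the selected bits are coin flips.
\end{abstract}

\section{Introduction.}

A learner seldom has to predict everything it sees. A classifier, for instance,
is shown pictures and asked only for their labels. The labels may follow a short
rule even when nothing simple, or even computable, decides which picture comes
next. One would like the cost of learning to depend on that rule alone.

Solomonoff's predictor guesses each bit from the universal prior $\M$, which
favors simple explanations. On a computable sequence its total error is at most
linear in the complexity of the sequence~\cite{S}. This guarantee charges for
all the data, pictures included, so it says nothing in our example. Hutter asked
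what happens when only selected bits follow a computable
pattern~\cite[Problem~2.9]{H05}, \cite{H09}. Lattimore, Hutter, and
Gavane~\cite{LHG} showed that the error probabilities $e_n$ on such bits tend
to~$0$.\footnote
 {The predictor must be normalized, so that its probabilities of $0$ and $1$
  add up to $1$. Without this the claim is false~\cite{LHG}.}
They left three questions: the rate of convergence, the case of partial
predictors, and the case of random patterns.

Bauwens and Kuznetsov~\cite{BK} obtained the first rates. For a pattern with a
$k$-bit program and any $\gamma>1$, they bound $\sum_ne_n^\gamma$ by
$O(k^{2\gamma}2^{\gamma k})$. For $\gamma=1$ and the first $N$ bits their bound
is $O(k^22^k\log^2N\log^2\log N)$. Building on~\cite{AK}, they show that this
last sum can reach $\Omega(\log N/\log^2\log N)$ for a fixed pattern. They ask
whether bounds polynomial in $k$ hold. They prove one,
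$O(k^{1+\gamma}\log^{2\gamma}k)$, for classifiers with a fixed computable time
bound and labels of constant length, and leave arbitrary labels open.

\paragraph{This paper} gives linear bounds for all computable patterns $f$:
\[\sum_ne_n^2\le\K(f)+O(1),\qquad
  \sum_{n\le N}e_n\le(2\K(f)+O(1))\ln(N+1).\]
The first is optimal up to a factor of $4$. The second matches the above lower
bound in $N$ up to $\log\log$ factors. Both hold for any computable classifier
with labels of any length. We also find which losses can replace the square, and
give negative answers to the other two questions of~\cite{LHG}. For random
patterns the answer concerns some, not necessarily all, universal priors.

The method comes from Levin's proof that sets of large universal probability
have simple members~\cite{L}, whose central idea he credits to S.~Epstein. That
proof builds a test for a set $X$. Each time a chance $a$ of hitting $X$ is
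missed, the test is multiplied by $\exp(a)$. When $X$ is hit, the test drops to
$0$. Its mean cannot grow, since $(1-a)\exp(a)\le1$, and universality then limits
the total of the missed chances. We take for $X$ the strings that break the rule.
The missed chances are then exactly the errors $e_n$.

In~\cite{L} the chances are computable. Ours are ratios of enumerable numbers,
and they rise and fall as $\M$ is approximated. So we must keep the largest value
the test ever had, and pay for values that later turn out too high. The new step
is to show that this is affordable if the factor $\exp(a)$ is lowered to $1+a^2$.

The integral condition that governs this step resembles the one for insuring the
running maximum of a martingale~\cite{D}. Our divergence construction extends
that of Andreev and Kumok~\cite{AK}, used in~\cite{BK} for the loss $e_n$. Our
example with coin flips adapts a construction of Hutter and Muchnik~\cite{HM}.
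See \cite{LV} for background.

\section{Conventions and Algorithmic Probability Tools.}

Strings are binary, $|x|$ is the length of $x$, and $\emptyset$ is the empty
string. $x\sqsubseteq y$ means that $x$ is a prefix of $y$, and $x\sqsubset y$
that it is a proper one. $[A]$ is $1$ if $A$ holds and $0$ otherwise.
We use $\log=\log_2$, $0/0=0$, and $\Delta a_t=a_t-a_{t-1}$.

A \trm{semimeasure} is a function $B\ge0$ on strings with $B(\emptyset)\le1$ and
$B(x)\ge B(x0)+B(x1)$. It is \trm{enumerable} if it is the limit of a computable
nondecreasing sequence of functions. An enumerable semimeasure is
\trm{universal} if it dominates every other one up to a constant factor. Such
semimeasures exist~\cite{ZL} and are positive everywhere. Fix any one, $\M$.
The \trm{predictor} gives the bit $b$ after $x$ the probability
$\M(b|x)=\M(xb)/(\M(x0)+\M(x1))$.

Fix also a computable sequence of rational semimeasures
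$0=\M_0\le\M_1\le\ldots$ converging to $\M$.\footnote
 {Take nondecreasing lower approximations of finite support. Working from the
  leaves to the root, raise the value at each $x$ to the sum of the values at
  $x0$ and $x1$ if it is smaller. The result is still at most $\M$.}

$\K$ is \trm{prefix complexity}. For a partial computable function $f$, $\K(f)$
is the least $\K(p)$ over programs $p$ for $f$. If semimeasures $B_p$ are
enumerable uniformly in $p$, then $\sum_p2^{-\K(p)}B_p$ is an enumerable
semimeasure. So for some $c$ and all $p,x$,
\begin{equation}\label{dom}B_p(x)\le c\,2^{\K(p)}\M(x).\end{equation}

A \trm{rule} is a partial computable function $f$ on strings whose values are
finite, nonempty, prefix-free sets of nonempty strings. The set $f(x)$ lists the
continuations allowed after $x$. Every program defines a rule if we ignore
outputs of any other form. The \trm{nodes} of $f$ are $\emptyset$ and the
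\trm{successors} $xu$, $u\in f(x)$, of nodes $x$. They form an enumerable tree,
in which ancestry is the prefix relation. An infinite sequence $\omega$
\trm{obeys} $f$ if infinitely many of its prefixes are nodes.

Let $x$ be a node with $f(x)$ defined. The set $\bar f(x)$ of \trm{violations}
consists of the strings $rb$, with $b$ a bit, such that $r$ is a proper prefix of
a member of $f(x)$ but $rb$ is not a prefix of any member. The union
$f(x)\cup\bar f(x)$ is finite and prefix-free. Put
\[g(x)=\sum_{u\in f(x)}\M(xu),\qquad h(x)=\sum_{u\in\bar f(x)}\M(xu),\qquad
  e(x)=\frac{h(x)}{g(x)+h(x)}.\]
Replacing $\M$ by $\M_t$ defines $g^t(x),h^t(x),e^t(x)$. Note that
$g^t(x)+h^t(x)\le\M_t(x)$. A node is \trm{selected} if it has violations. The
\trm{errors} $e_1,e_2,\ldots$ of a sequence $\omega$ obeying $f$ are the values
$e(x)$ at its selected prefixes, in order.

For example, $f(x)=\{0,1\}$ leaves the next bit free, and $f(x)=\{b\}$ fixes it,
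with $e(x)=1-\M(b|x)$. The patterns of~\cite{BK} are decidable sets $D$
containing all prefixes of $\omega$. They correspond to the rules
$f(x)=\{b:xb\in D\}$. A $k$-bit program for $D$ gives $\K(f)\le k+O(\log k)$.

A function $\psi:[0,1]\to[0,\infty)$ is \trm{tame} if it is nondecreasing and
$\int_1^\infty\psi(1/\lambda)\,d\lambda\le1$. This forces $\psi(0)=0$.
Computable real functions are continuous.

\section{The Results.}

We start with the accounting for one node. Allowed mass $g_t$ and violating mass
$h_t$ arrive over time, with weights $w_t$. The weighted violating mass pays for
raising the weight of all allowed mass by the best factor seen at or after its
arrival.

\begin{prp}\label{max} Let $g_t,h_t$ $(0\le t\le\tau)$ be nondecreasing, with
$g_0=h_0=0$, and let $\varepsilon_t=h_t/(g_t+h_t)$. Let
$w_1\ge\ldots\ge w_\tau\ge0$, let $\psi$ be tame, and let
$w'_t=\max_{t\le s\le\tau}w_s(1+\psi(\varepsilon_s))$. Then
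\[\sum_{t=1}^\tau w'_t\,\Delta g_t\le\sum_{t=1}^\tau w_t\,(\Delta g_t+\Delta h_t).\]
\end{prp}

\prf As functions of $w$, the left side is subadditive and positively
homogeneous, and the right side is linear. Each admissible $w$ is a nonnegative
combination of the sequences $[t\le j]$, $j\le\tau$. So we may assume
$w_t=[t\le j]$. Then $w'_t=0$ for $t>j$, and the right side is $g_j+h$, where
$h=h_j$. If $h=0$, then $\varepsilon_s=0$ for $s\le j$, and the two sides are
equal.

Let $h>0$. For $t\le s\le j$ we have $h_s\le h$ and $g_s\ge g_t$, so
$\varepsilon_s\le h/(g_t+h)$. Hence $w'_t\le1+\psi(h/(g_t+h))$. As
$\psi(h/(a+h))$ does not increase with $a$, the left side is at most
\[g_j+\int_0^\infty\psi\Big(\frac h{a+h}\Big)\,da
 =g_j+h\int_1^\infty\psi(1/\lambda)\,d\lambda\le g_j+h.\tag*{$\blacksquare$}\]

Applying this at every node bounds the errors:

\begin{lem}\label{main} Let $\psi_1,\psi_2,\ldots$ be tame and uniformly
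computable. For every rule $f$ and every $\omega$ obeying it,
\[\sum_n\log(1+\psi_n(e_n))\le\K(f)+O(1).\]
The constant depends only on $\M$ and on the sequence $(\psi_n)$.\end{lem}

\paragraph{Informal proof outline:} The test $\T$ gains a factor $1+\psi_n(e_n)$
at the $n$-th selected node and drops to $0$ on a violation. If $\T\M$ were an
enumerable semimeasure, (\ref{dom}) would bound $\T$ by $O(2^{\K(f)})$. But the
approximations of $\T$ can decrease. So we weight each portion of $\M$ by the
largest value the test takes from the time that portion is enumerated onward.
These weights only grow as we wait longer, which makes the weighted mass
enumerable. Early portions weigh at least as much as late ones, so
Proposition~\ref{max} applies and keeps the total at most $1$.

\paragraph{Formal proof:} Let $x$ be a node and let $x_1,\ldots,x_n$ be its
selected proper ancestors, in order. Put
\[\T(x)=\prod_{i=1}^n\big(1+\psi_i(e(x_i))\big),\qquad
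  \T_t(x)=\prod_{i=1}^n\big(1+\psi_i(e^t(x_i))\big).\]
Since $\M$ is positive and the $\psi_i$ are continuous, $\T_t(x)\to\T(x)$.
For a horizon $\tau\ge1$, let $w_t(x)=\max_{t\le s\le\tau}\T_s(x)$ for
$t\le\tau$, and let $w_{\tau+1}(x)=0$. Define
\begin{equation}\label{B}B^\tau(x)=\sum_{t=1}^\tau w_t(x)\,\Delta\M_t(x)
 =\sum_{t=1}^\tau\big(w_t(x)-w_{t+1}(x)\big)\,\M_t(x).\end{equation}

Suppose $f(x)$ is defined. Write $w_t=w_t(x)$, $g_t=g^t(x)$, $h_t=h^t(x)$, and
take $w'_t$ from Proposition~\ref{max} with $\psi=\psi_{n+1}$. Every successor
$xu$ has $\T_s(xu)=\T_s(x)(1+\psi(e^s(x)))$. This holds also if $x$ is not
selected, as then $e^s(x)=0$. Since $\T_s(x)\le w_s$, we get $w_t(xu)\le w'_t$.
By Proposition~\ref{max} and summation by parts,
\[\sum_{u\in f(x)}B^\tau(xu)\le\sum_tw'_t\,\Delta g_t
 \le\sum_tw_t\,(\Delta g_t+\Delta h_t)
 =\sum_t(w_t-w_{t+1})(g_t+h_t)\le B^\tau(x).\]
The last step uses $w_t\ge w_{t+1}$, $g_t+h_t\le\M_t(x)$, and the second form
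in~(\ref{B}). Also, $B^\tau(\emptyset)=\M_\tau(\emptyset)\le1$.

By the first form in~(\ref{B}), $B^\tau(x)$ does not decrease with $\tau$. Let
$B(x)$ be its limit. We extend $B$ to strings that are not nodes. If $x$ is a
node and $r$ is a nonempty proper prefix of a member of $f(x)$, let $B(xr)$ be the
sum of $B(xu)$ over $u\in f(x)$ with $r\sqsubset u$. On all remaining strings let
$B=0$. The inequalities above make $B$ a semimeasure. It is enumerable uniformly
in a program for $f$, since once a node $x$ is enumerated, all $B^\tau(x)$ can be
computed.

Finally, $w_t(x)\ge\T_\tau(x)$ for all $t\le\tau$, so
$B^\tau(x)\ge\T_\tau(x)\M_\tau(x)$. In the limit, $B(x)\ge\T(x)\M(x)$.
By~(\ref{dom}), $\T(x)\le c\,2^{\K(f)}$ for every node $x$. Take logarithms and
let $x$ run along $\omega$.~\qed

\begin{thr}\label{T1} For every rule $f$ and every $\omega$ obeying it,
\[\sum_ne_n^2\le\K(f)+O(1),\qquad
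  \sum_ne_n^\gamma\le\frac{\K(f)}{\gamma-1}+O_\gamma(1),\qquad
  \sum_n\frac{e_n}{\ln(n+1)}\le2\K(f)+O(1).\]
Here $\gamma\in(1,2]$ is any computable number. The constants do not depend on
$f$ or $\omega$.\end{thr}

\prf For $a\in[0,1]$ we have $\log(1+a)\ge a$. So the Main Lemma gives
$\sum_n\psi_n(e_n)\le\K(f)+O(1)$ whenever all $\psi_n\le1$. The function
$(\gamma-1)e^\gamma$ of $e$ is tame and at most $1$, which proves the first two
bounds. For the third, let $\delta_n=(n+1)^{-2}$ and
$\psi_n(e)=\max\{0,e-\delta_n\}/\ln(1/\delta_n)$. These functions are at most $1$,
and they are tame because $\int_1^{1/\delta}(1/\lambda-\delta)\,d\lambda\le
\ln(1/\delta)$. It remains to note that $\sum_n\delta_n/\ln(n+1)$ converges.~\qed

\medskip The third bound gives the estimate of $\sum_{n\le N}e_n$ stated in the
Introduction. The first cannot be improved by more than a factor of $4$. Indeed,
choose $k$ bits in turn, each with predicted probability at most $1/2$. The rule
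that fixes these bits and no others has $\K(f)\le k+O(\log k)$ and
$\sum_ne_n^2\ge k/4$.

For classification, let $\langle z\rangle=1^{|z|}0z$. Let $F$ be a partial
computable function from strings to strings, and let $z_1,z_2,\ldots$ be any
strings in its domain. The predictor reads
$\langle z_1\rangle\langle F(z_1)\rangle\langle z_2\rangle\langle F(z_2)\rangle
\ldots$. Let $P_n$ be the product of the probabilities it gives to the bits of
the $n$-th label $\langle F(z_n)\rangle$.

\begin{cor} $\sum_n(1-P_n)^2\le\K(F)+O(1)$. The other bounds of
Theorem~\ref{T1} also hold with $1-P_n$ and $\K(F)$ in place of $e_n$ and
$\K(f)$.\end{cor}

\prf Let $f$ leave bits free until an input $\langle z\rangle$ is complete, then
allow only $\langle F(z)\rangle$, and then start over. Then
$\K(f)\le\K(F)+O(1)$, so it suffices to show $P_n\ge1-e_n$. Let $x$ be the $n$-th
selected prefix and let $u=u_1\ldots u_l$ be its label. Let $r_i$ be the value of
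$\M$ at $xu_1\ldots u_{i-1}(1{-}u_i)$, and let $D_i=\M(xu)+r_{i+1}+\ldots+r_l$.
Then $\M(xu_1\ldots u_i)\ge D_i$, so $u_i$ gets probability at least
$D_i/(D_i+r_i)=D_i/D_{i-1}$. Multiplying, $P_n\ge D_l/D_0=1-e_n$.~\qed

\medskip Next we show that the integral condition in the Main Lemma is the true
boundary.

\begin{thr}\label{T2} Let $\varphi:[0,1]\to[0,1]$ be computable and
nondecreasing. If $\sum_i\varphi(1/i)<\infty$, then
$\sum_n\varphi(e_n)=O(\K(f)+1)$ for all rules $f$ and all $\omega$ obeying them.
Otherwise, $\sum_n\varphi(e_n)=\infty$ for some $\omega$ obeying the rule
``every odd-numbered bit is $0$.''\end{thr}

\prf If the series converges, $\varphi$ divided by a large integer is tame, and
we argue as in Theorem~\ref{T1}. Suppose it diverges. Then all $\varphi(1/i)$ are
positive. Fix a computable nonincreasing sequence of rationals
$\varphi_i\in[\varphi(1/i)/2,\varphi(1/i)]$.

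The selected nodes of the stated rule are the strings $y\in\{00,01\}^*$, and
$e(y)\ge\M(y1)/\M(y)$. Call the selected nodes $y(01)^j00$, $j\ge1$, the
\trm{branches} of $y$. No branch is a prefix of another. Given an integer
$L\ge1$, find $m$ with $\sum_{i=1}^m\varphi_{L+i+1}\ge L$, and put $C=L+m+1$.

We define a procedure $A(y,w,v)$ for selected $y$ and rational $w>0$, $v\ge-1$.
It watches the enumeration of $\M$, makes \trm{deposits} on strings, and may stop
with a number called its \trm{receipt}. If $v\le0$, it idles forever. Otherwise
it deposits $w$ on $y1$, sets $P=0$, and repeats the following.
\begin{quote}
Let $i=\lfloor P/w\rfloor+1$. If $i>m$, stop with receipt $P$. Otherwise call
$A(y',w/C,v-\varphi_{L+i+1})$ on an unused branch $y'$ of $y$. If the call stops,
add its receipt to $P$. If $\M(y)>(L+i+1)w$ is discovered first, cancel the call
and stop with receipt $(L+i+1)w$.
\end{quote}
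The depth of recursion is bounded, since $v$ drops by at least $\varphi_C$ at each
level. We prove three claims by induction on this depth. Deposits include those
of nested calls.
\begin{itemize}
\item[(a)] If $A$ stops with receipt $p$, then $w\le p\le Cw$, $p\le\M(y)$, and
 its deposits total at most $(v+1)p/L$.
\item[(b)] Its deposits never total more than $(v+1)Cw/L$.
\item[(c)] Suppose $A$ never stops, and each of its deposits is at most the value
 of $\M$ on the string receiving it. Then there is a selected $y^*\sqsupseteq y$
 with $\sum\varphi(e(x))\ge v$, the sum being over selected $x$ with
 $y\sqsubseteq x\sqsubset y^*$.
\end{itemize}
For $v\le0$ they are trivial, so let $v>0$. The calls have receipts in $[w/C,w]$
and use distinct branches. So there are finitely many calls, $P<(m+1)w$, and
$P\le\M(y)$. This gives the bounds on $p$. During a call with index $i$ we have
$P<iw$, and the deposits total at most
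\[w+(v+1)(P+w)/L\le(v+1)(L+i+1)w/L.\]
This proves (b) while $A$ runs, and (a) when it stops by canceling.

Suppose instead that $A$ stops with $i>m$, after calls with indices $i_j$ and
receipts $p_j$. Its deposits total at most
$w+(v+1)P/L-\sum_jp_j\varphi_{L+i_j+1}/L$. The receipts cut
$[0,P)\supseteq[0,mw)$ into consecutive intervals. Each point of $[(i-1)w,iw)$,
$i\le m$, lies in an interval with $i_j\le i$. So
$\sum_jp_j\varphi_{L+i_j+1}\ge w\sum_{i=1}^m\varphi_{L+i+1}\ge Lw$. This proves
(a), which implies (b) after a stop.

If $A$ never stops, then its last call, with some index $i$, neither stops nor is
canceled. So $\M(y)\le(L+i+1)w$, while $\M(y1)\ge w$. Hence
$\varphi(e(y))\ge\varphi_{L+i+1}$, and (c) follows from (c) for that call.

Now run the following for all selected $x$ in parallel. Take $L=8^{|x|}$ and call
$A(y,1/C,1)$ on the branches $y$ of $x$, one after another. The receipts are at
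least $1/C$ each and total at most $\M(x)\le1$, so some call never stops. By (a)
and (b), the deposits made for $x$ total at most $4/L$. Multiply them by
$2^{|x|-3}$. Over all $x$, the scaled deposits total at most
$\sum_x4^{-|x|}/2\le1$. So the total scaled deposit on the extensions of a string,
itself included, defines an enumerable semimeasure. Since $\M$ dominates it, the
assumption on deposits in (c) holds for all long enough $x$. Thus every long
selected $x$ has a selected extension that adds at least $1$ to
$\sum\varphi(e_n)$. Iterating gives $\omega$.~\qed

\medskip A rule may diverge off $\omega$, but along $\omega$ it must say in finite
time that a bit is free. A partial predictor can abstain by never answering. The
next statement shows that this defeats every universal $\M$. Here the predictor
outputs $1$ on an enumerable set $W$ and diverges elsewhere.

\begin{prp} There are an enumerable set $W$ and a sequence $\omega$ with
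infinitely many $1$s such that a prefix $x$ of $\omega$ is followed by $1$ exactly
when $x\in W$. Yet $\M(1|x)\to0$ along these prefixes.\end{prp}

\prf Do the following for every $x$ that is empty or ends in $1$. Let
$q=1+1/(|x|+1)$. Find $d$ with $\M(x0^d)>q^{-d}$. It exists because
$\inf_d\M(x0^d)>0$, and $d\ge1$ because $\M\le1$. For $j=d-1,d-2,\ldots,0$ in
turn, put $x0^j$ into $W$ and wait until $\M(x0^j)>q^{-j}$ is verified. Different
$x$ deal with different strings $x0^j$.

The wait at $j=0$ cannot end, so some $j=j(x)$ is the last one reached. For it,
$\M(x0^{j+1})>q^{-j-1}$ and $\M(x0^j)\le q^{-j}$. Hence $\M(0|x0^j)>1/q$, that is,
$\M(1|x0^j)<1/(|x|+2)$. Also, $x0^j\in W$, and $x0^i\notin W$ for $i<j$. Build
$\omega$ from $\emptyset$ by repeating the step $x\mapsto x0^{j(x)}1$.~\qed

\medskip Last, let the selected bits be fair coin flips. One would hope that their
predicted probabilities tend to $1/2$, at least if the other bits are fixed in
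advance. No such theorem holds for all universal priors.

\begin{prp} There are a universal semimeasure $\M'$, a sequence
$z=z_1z_2\ldots$, and a set of integers $n$ of density $1/2$ with the following
property. For independent fair bits $b_i$ and each $n$ in this set, with
probability at least $0.9$,
\[\M'(0\,|\,z_1b_1\ldots z_{n-1}b_{n-1}z_n)\ge5/8.\]\end{prp}

\prf For $y=y_1\ldots y_n$, let $Z(y)$ be the sum of
$\M(y_1b_1\ldots b_{n-1}y_n)$ over all $b_1,\ldots,b_{n-1}$, and let
$Z(\emptyset)=1$. This is an enumerable semimeasure. It is universal, since any
enumerable semimeasure can be carried over to the strings with all $b_i=0$.

The sequences with $Z(z_1\ldots z_n)\le2^{-n}$ for all $n$ form an effectively
closed set. It is nonempty, as one can always move to the child with the smaller
$Z$. Let $z$ be its lexicographically least member. By the Levin--Schnorr
theorem~\cite{LV}, $z$ is Martin-L\"of random, so the $n$ with $z_{n+1}=0$ have
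density $1/2$. Let $I(y)=[y\le z_1\ldots z_{|y|}]$, in lexicographic order. By
compactness, the set of $y$ with $I(y)=1$ is enumerable. Also
$I(y0),I(y1)\le I(y)$.

Put $\nu(\emptyset)=1$, and for $x=y_1b_1\ldots b_{n-1}y_n$ put
\[\nu(x)=2\cdot4^{-n}I(y),\qquad\nu(x0)=4^{-n}I(y),\qquad
  \nu(x1)=4^{-n}\big(I(y0)+I(y1)\big)/2.\]
Then $\nu(0)+\nu(1)\le1$ and $\nu(x0)+\nu(x1)\le\nu(x)$. For either bit $b$,
$\nu(xb0)+\nu(xb1)=\nu(x1)\le\nu(xb)$. So $\nu$ is an enumerable semimeasure, and
$\M'=(200\nu+\M)/201$ is universal.

Let $y=z_1\ldots z_n$ and $z_{n+1}=0$. Then $\nu(x0)=4^{-n}$ and
$\nu(x1)=4^{-n}/2$. The mean of $\M(x)$ over the $b_i$ is
$2^{1-n}Z(y)\le2\cdot4^{-n}$. So $\M(x)\le20\cdot4^{-n}$ with probability at least
$0.9$. In that case $\M'(0|x)\ge200/(300+20)=5/8$.~\qed

\medskip We do not know whether every universal semimeasure fails in this way.

\end{document}
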